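\documentclass{amsart}

\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\U{{\mathcal U}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\uu{{\mathfrak u}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\e{\mathbf{e}}
\def\G{{\Gamma}}
\def\SL{{\mathrm{SL}}}
\def\eis{{\mathrm{eis}}}
\def\cusp{{\mathrm{cusp}}}
\def\taubar{{\bar\tau}}
\newcommand\Gr{\operatorname{Gr}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{A Direct Proof of Pollack's Relations in the Eisenstein Quotient}
\author{Claude}
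\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

Let $\cG$ be the completion of $\G=\SL_2(\Z)$ relative to its inclusion in
$\SL_2(\Q)$. The Lie algebra $\uu$ of its prounipotent radical is free, with
generators supplied by modular forms, and it carries a mixed Hodge structure
(MHS). In the {\em Eisenstein quotient} $\uu^\eis$ only the generators
$\e_4,\e_6,\dots$ attached to Eisenstein series survive, together with their
$\SL_2$-translates. Hain's paper \cite{hain:modular} culminates in the theorem
that each cusp form $f$ of weight $2n+2$ imposes a relation on them. Expressed
in periods, the relation is
\begin{equation}
\label{eqn:relation}
\sum_{\substack{j+k=n\\ j,k>0}} r_{2j}(f)\,[\e_{2j+2},\e_{2k+2}] = 0
\quad\text{in } \Gr^W_\bullet\uu^\eis,
\qquad r_m(f) := \int_0^{i\infty} f(\tau)\tau^m\,d\tau.
\end{equation}
Consequently $\uu^\eis$ is not free. Pollack \cite{pollack} had discovered these
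relations in a Lie algebra of derivations, which is a quotient of
$\Gr^W_\bullet\uu^\eis$.

Here we derive Hain's theorem directly from the definitions. In the Eisenstein
quotient the connection that defines $\cG$ is holomorphic, and its monodromy is
real. Dividing a solution by its complex conjugate therefore cancels the
monodromy and leaves a modular function (Section~\ref{sec:monodromy}). By Stokes'
theorem, the derivative of its quadratic term is orthogonal to cusp forms. A
single absolutely convergent integral, evaluated in Section~\ref{sec:periods},
shows that this orthogonality is the relation (\ref{eqn:relation}).

The original proof \cite[\S19]{hain:modular} takes place in the
Deligne--Beilinson cohomology of affine groups \cite{hain:db}. It imports a cup
product computation of Brown \cite{brown:mmv} and Terasoma, and it obtains the
coefficients of the relations from the elliptic KZB connection and Pollack's
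theorem. The proofs in \cite[\S25]{hain-matsumoto} and \cite[\S20]{brown:mmv}
likewise combine Brown's periods of double Eisenstein integrals with Pollack's
computations. They also give relations of higher degree, which we do not treat.
None of these tools is needed below.

The closest earlier argument is that of Brown in \cite{brown:I} and
\cite[\S12.3]{brown:II}. He constructs equivariant iterated Eisenstein integrals
with the help of the tannakian theory of $\cG$, shows that their derivatives are
orthogonal to cusp forms, and recovers Pollack's relations among the derivations
from a Rankin--Selberg computation. The use of orthogonality is his idea (he
acknowledges a suggestion of Levin). Lemma~\ref{lem:stokes} and the real analytic
Eisenstein series $\phi_k$ can be found in those papers, and our modular function
is a rudimentary version of his equivariant series. We simplify both halves of
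that argument. The modular function is obtained, on $\uu^\eis$ itself, from the
conjugacy of Levi subgroups. The integral is computed by unfolding both
Eisenstein series at once, which produces $r_{2j}(f)$ without eigenforms, Euler
products or analytic continuation.

The value of the integral is not new: for eigenforms it is a case of the
Rankin--Selberg formula. The device of sorting a double lattice sum by
determinant is borrowed from Diamantis and O'Sullivan \cite[\S5]{dos}, and the
last step of the calculation is a variant of Cohen's lemma \cite[\S1.2]{kz}. A
related expansion appears in \cite{kmr}. From \cite{hain:modular} we use only the
construction of the objects that occur in the theorem, which is recalled in
Section~\ref{sec:prelim}.

\subsection{Notation and Conventions}

\subsubsection{The upper half plane}
Points of the upper half plane $\h$ are written $\tau=x+iy$, and $D$ is the
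standard fundamental domain of $\G$. A function on $\h$ has {\em moderate growth}
if it is bounded on $D$ by a polynomial in $y$. The $(1,0)$ part of $d$ is
$\partial$, and $\phi'$ means $\partial\phi/\partial\tau$. Sums over $\lambda$
run over the non-zero elements of $\Z\tau+\Z$. For $k\ge 1$ set
$$
G_{2k+2}(\tau) = \frac{(2k+1)!}{2(2\pi i)^{2k+2}}\sum_\lambda \lambda^{-2k-2}.
$$
The basic facts about modular forms that we use are in \cite[Ch.~VII]{serre}.

\subsubsection{Representations of $\SL_2$}
Let $H$ be the standard representation. It has a rational basis $\ba,\bb$ on
which $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by
$\gamma(\bb-z\ba)=(cz+d)\bb-(az+b)\ba$. Elements $P$ of $S^mH$ are homogeneous
polynomials in $\ba,\bb$. Denote the value of $P$ at $(\ba,\bb)=(1,z)$ by $P|_z$.
Then
\begin{equation}
\label{eqn:eval}
(\gamma P)|_{\gamma z} = (cz+d)^{-m}\,P|_z .
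\end{equation}

\subsubsection{Lie algebras}
The lower central series of a Lie algebra $\n$ is
$\n=L^1\n\supseteq L^2\n\supseteq\cdots$. Subspaces and tensor products of
pro-objects are closed and completed. We calculate with complex coefficients and
mention rational structures when they matter.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The relative completion of $\SL_2(\Z)$}
\label{sec:completion}

The group $\cG$ is a proalgebraic $\Q$-group, an extension of $\SL_2$ by a
prounipotent group $\U$. It is universal among such extensions equipped with a
lift $\rho:\G\to\cG(\Q)$ of the inclusion of $\G$. The Lie algebras $\g$ and
$\uu$ of $\cG$ and $\U$ have a MHS that depends on a base point
\cite{hain:malcev,hain:modular}.

The base point may be a point $\tau_o\in\h$, for which
$F^1H=\C(\bb-\tau_o\ba)$. It may also be the tangent vector $\partial/\partial q$
at the cusp, as it is in \cite[\S19]{hain:modular}. In that case $F^1H=\C\bb$,
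the MHS is a limit MHS, and $W_\bullet$ is a filtration by sub-MHS. Our argument
is the same in both cases.

By Eichler--Shimura theory, in the form given by Zucker \cite{zucker}, and the
Manin--Drinfeld theorem, the MHS $H^1(\G,S^{2k}H)$ is a direct sum of two pieces
when $k\ge1$. The cuspidal piece has types $(2k+1,0)$ and $(0,2k+1)$. The other
is a copy of $\Q(-2k-1)$, spanned over $\C$ by the class of
$$
\psi_{2k+2} = 2\pi i\,G_{2k+2}(\tau)(\bb-\tau\ba)^{2k}\,d\tau .
$$
Accordingly
$$
V := \prod_{k\ge1} H^1(\G,S^{2k}H)^\ast\otimes S^{2k}H = V^\cusp\oplus V^\eis,
\qquad V^\eis = \prod_{k\ge1} S^{2k}H(2k+1).
$$
Tensoring with the functional dual to $\psi_{2k+2}$ defines an equivariant map
$\iota_k:S^{2k}H\to V^\eis$, whose image has $W$-weight $-2k-2$. Set
$$
\e_{2k+2}=\iota_k(\bb^{2k}), \qquad \Psi=\sum_{k\ge1}\iota_k\psi_{2k+2}.
$$

The MHS on $\uu$ is constructed as follows \cite[\S\S7, 12]{hain:modular}.
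\begin{enumerate}

\item Over $\C$, $\uu$ is the completed free Lie algebra $\LL(V)^\wedge$, with
the filtrations $F^\bullet$ and $W_\bullet$ induced from $V$, and
$\cG=\U\rtimes\SL_2$. Denote the section $\SL_2\to\cG$ by $s$. The identification
$H_1(\uu)=V$ is an isomorphism of MHS.

\item There is a $\G$-invariant, integrable, $\uu$-valued $1$-form $\Omega$ on
$\h$ whose component in $V^\eis$ is $\Psi$. Its values at $\tau$ lie in
$F^{-1}_\tau\uu$, where $F_\tau^\bullet$ is the Hodge filtration for the base
point $\tau$. Each $F^\bullet_\tau$ is an $\SL_2(\C)$-translate of $F^\bullet$.

\item The homomorphism $\rho$, which fixes the $\Q$-structure, is the monodromy
of $\Omega$. That is, the base point selects a solution $I:\h\to\U(\C)$ of
$dI=I\Omega$, and
\begin{equation}
\label{eqn:monodromy}
I(\gamma\tau)=\rho(\gamma)\,I(\tau)\,s(\gamma)^{-1}, \qquad \gamma\in\G.
\end{equation}

\end{enumerate}
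Neither $s$ nor the inclusion $V\subset\uu$ is assumed to be real.

\subsection{The Eisenstein quotient}

Consider the quotients of $\g$, as a Lie algebra with MHS, whose $W$-graded
pieces are sums of the Hodge structures $S^mH(r)$ with their natural
$\SL_2$-action. The largest is denoted by $\g^\eis$, and $\uu^\eis$ is the image
of $\uu$ in it \cite[\S16]{hain:modular}. We have
\begin{equation}
\label{eqn:h1}
H_1(\uu^\eis)=V^\eis .
\end{equation}
Indeed, the multiplicity space of $S^{2k}H$ in $V^\cusp$ is pure of odd weight,
while that in $H_1(\uu^\eis)$ has only even weights. So $V^\cusp$ maps to zero in
$H_1(\uu^\eis)$. Nothing more is lost, because the quotient of $\g$ by the inverse
image of $V^\cusp$ under $\uu\to H_1(\uu)$ is of the permitted kind.

\subsection{Pollack's relations}

Up to a constant depending only on $n$, the modular symbol of a cusp form $f$ of
weight $2n+2$ is $\int_0^{i\infty}f(\tau)(\bb-\tau\ba)^{2n}d\tau$. Let $c_j$ be
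the coefficient of $\ba^{2j}\bb^{2n-2j}$ in it. In \cite[\S17]{hain:modular} the
relation attached to $f$ is written
\begin{equation}
\label{eqn:pollack}
\sum_{\substack{j+k=n\\ j,k>0}} c_j\,(2j)!\,(2k)!\,[\e_{2j+2},\e_{2k+2}]=0.
\end{equation}
Since $c_j=\binom{2n}{2j}r_{2j}(f)$, this is $(2n)!$ times (\ref{eqn:relation}).

\section{Eisenstein Series and Periods of Cusp Forms}
\label{sec:periods}

From now on $n\ge 2$ is fixed. This section involves no Hodge theory.

\subsection{Modular primitives}

For $m>0$, let $\cA_m$ be the space of smooth functions $\phi:\h\to\C$ of
moderate growth that satisfy $\phi(\gamma\tau)=(c\taubar+d)^{-m}\phi(\tau)$ for
all $\gamma\in\G$.

\begin{lemma}
\label{lem:stokes}
Suppose that $\phi\in\cA_m$.
\begin{enumerate}
\item If $\phi'=0$, then $\phi=0$.
\item If $\phi'$ has moderate growth, then $\int_D\phi'\bar f\,dx\,dy=0$ for every
cusp form $f$ of weight $m+2$.
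\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi'=0$, then $\bar\phi$ is a holomorphic modular form of negative weight,
and so vanishes. For the second assertion, apply Stokes' theorem to
$\phi\bar f\,d\taubar$. This form is $\G$-invariant and decays exponentially at
the cusp, and its exterior derivative is $\phi'\bar f\,d\tau\wedge d\taubar$.
\end{proof}

For $k\ge1$ define
$$
\phi_k(\tau)=\frac{(2k)!}{2}\Big(\frac y\pi\Big)^{2k+1}
\sum_\lambda\frac{1}{\lambda^{2k+1}\bar\lambda}.
$$
The series $\sum_\lambda|\lambda|^{-2k-2}$ converges locally uniformly and is
bounded on $D$. Rearranging the lattice sum shows that $\phi_k\in\cA_{2k}$. From
$(y/\lambda)'=\bar\lambda/(2i\lambda^2)$ we obtain
\begin{equation}
\label{eqn:dphi}
\phi_k'=\frac{(2k+1)!}{4\pi i}\Big(\frac y\pi\Big)^{2k}
\sum_\lambda\frac1{\lambda^{2k+2}}
=2\pi i\,G_{2k+2}(\tau)(\taubar-\tau)^{2k}.
\end{equation}

\subsection{A sum of Hecke operators}

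Let $M_m$ be the set of integral $2\times2$ matrices of determinant $m\ge 1$. The
Hecke operator $T_m$ on cusp forms of weight $2n+2$ is
$$
(T_mf)(\tau)=m^{2n+1}\sum_{\beta\in\G\backslash M_m}
(c_\beta\tau+d_\beta)^{-2n-2}f(\beta\tau),
$$
where $(c_\beta,d_\beta)$ is the bottom row of $\beta$.

\begin{lemma}
\label{lem:hecke}
The series $\cT=\sum_{m\ge1}m^{-2n-2}\,T_m$ converges to an automorphism of the
space of cusp forms of weight $2n+2$.
\end{lemma}

\begin{proof}
Use the norm $\|f\|=\sup_\h y^{n+1}|f|$. There are $\sum_{d|m}d\le m^2$ cosets
$\beta$. Since $\Im\beta\tau=my/|c_\beta\tau+d_\beta|^2$, each contributes at most
$m^n\|f\|$ to $\|T_mf\|$. Hence $\|\cT-1\|\le\sum_{m\ge2}m^{-n}<1$.
\end{proof}

\subsection{The integral}

What matters in the next formula is that the constant does not depend on $j$.

\begin{proposition}
\label{prop:integral}
If $j,k>0$, $j+k=n$, and $f$ is a cusp form of weight $2n+2$, then
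$$
\int_D\phi_j\,\phi_k'\,\bar f\,dx\,dy
=\frac{(2n+1)!}{2i\,(2\pi i)^{2n+1}}\;\overline{r_{2j}(\cT f)}.
$$
\end{proposition}

\begin{proof}
For an integral matrix
$\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with non-zero
rows, put
$$
\eta_\alpha=\frac{y^{2n+1}\,\overline{f(\tau)}\;dx\,dy}
{(a\tau+b)^{2k+2}(c\tau+d)^{2j+1}(c\taubar+d)}.
$$
Multiplying the two lattice sums shows that the integral equals
\begin{equation}
\label{eqn:sum}
\frac{(2j)!\,(2k+1)!}{8i\,\pi^{2n+2}}\sum_\alpha\int_D\eta_\alpha .
\end{equation}
The exponential decay of $f$ gives $\sum_\alpha\int_D|\eta_\alpha|<\infty$, which
justifies the rearrangements that follow. We have
$\gamma^\ast\eta_\alpha=\eta_{\alpha\gamma}$ for $\gamma\in\G$. So the orbit
$\alpha\G$ contributes $2\int_{\G_\alpha\backslash\h}\eta_\alpha$ to the sum,
where $\G_\alpha$ is the stabilizer of $\alpha$ and the factor $2$ comes from
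$\pm1\in\G$.

An orbit of determinant $0$ has a representative with $a=c=0$. Its stabilizer is
the group of translations, and $\eta_\alpha$ is a constant multiple of
$y^{2n+1}\bar f\,dx\,dy$. It contributes nothing, as $\int_0^1f(x+iy)\,dx=0$.

All other stabilizers are trivial. Changing the sign of a row does not change
$\eta_\alpha$, so the determinants $m$ and $-m$ contribute equally. Suppose that
$\det\alpha=m>0$. Set $\beta=m\alpha^{-1}$ and
$\delta=c_\beta\tau+d_\beta=a-c\tau$. Pulling back along $\beta$ replaces
$$
a\tau+b,\quad c\tau+d,\quad y,\quad dx\,dy
\qquad\text{by}\qquad
\frac{m\tau}{\delta},\quad\frac m\delta,\quad\frac{my}{|\delta|^2},\quad
\frac{m^2\,dx\,dy}{|\delta|^4}.
$$
Therefore
$$
\beta^\ast\eta_\alpha
=m^{-1}y^{2n+1}\tau^{-2k-2}\;\overline{\delta^{-2n-2}f(\beta\tau)}\;dx\,dy.
$$
As $\alpha$ runs through $M_m/\G$, the matrix $\beta$ runs through
$\G\backslash M_m$. Thus
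\begin{equation}
\label{eqn:unfolded}
\sum_\alpha\int_D\eta_\alpha
=4\sum_{m\ge1}m^{-2n-2}\int_\h y^{2n+1}\tau^{-2k-2}\;\overline{T_mf}\;dx\,dy .
\end{equation}

Put $h=T_mf$. The last integral converges absolutely, since it is the one attached
to $h$ and the identity matrix. Evaluate it in polar coordinates
$\tau=ve^{i\theta}$. In each closed subsector of $\h$, the cusp form $h$ decays
rapidly at $0$ and at $\infty$, so Cauchy's theorem gives
$$
\int_0^\infty h(ve^{i\theta})\,v^{2j}\,dv=e^{-(2j+1)i\theta}\,r_{2j}(h).
$$
Hence
\begin{align*}
\int_\h y^{2n+1}\tau^{-2k-2}\,\bar h\,dx\,dy
&=\overline{r_{2j}(h)}\int_0^\pi(\sin\theta)^{2n+1}e^{(2j-2k-1)i\theta}\,d\theta\\
&=\frac{\overline{r_{2j}(h)}}{(2i)^{2n+1}}
\int_0^\pi e^{4ji\theta}(1-e^{-2i\theta})^{2n+1}\,d\theta\\
&=\frac{\pi}{(2i)^{2n+1}}\binom{2n+1}{2j}\,\overline{r_{2j}(h)}.
\end{align*}
Insert this in (\ref{eqn:unfolded}) and (\ref{eqn:sum}), and use
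$(2j)!\,(2k+1)!\binom{2n+1}{2j}=(2n+1)!$.
\end{proof}

\section{The Monodromy of the Eisenstein Quotient}
\label{sec:monodromy}

\subsection{The connection form}

Hain observed that $\uu^\eis$ is a quotient of the Lie algebra of Manin's iterated
Eisenstein integrals \cite[\S1]{hain:modular}. We prove the version that we need.

\begin{lemma}
\label{lem:connection}
The projection $\uu\to\uu^\eis$ kills $V^\cusp$ and takes $\Omega$ to $\Psi$.
\end{lemma}

\begin{proof}
By (\ref{eqn:h1}), $L^\ell\uu^\eis/L^{\ell+1}\uu^\eis$ is a quotient MHS of
$(V^\eis)^{\otimes\ell}$. Since $F^0V^\eis=0$, its Hodge filtration vanishes in
degrees $>-\ell$. So $F^{-1}L^2\uu^\eis=0$.

The projection is $\SL_2$-equivariant and maps $V^\cusp$ into $L^2\uu^\eis$. It
therefore kills $F^{-1}V^\cusp$. This subspace generates $V^\cusp$ as an
$\SL_2$-module, because $H^1(\G,S^{2k}H)^\ast\otimes F^{2k}S^{2k}H$ lies in
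$F^{-1}V$. This proves the first assertion. The component of $\Omega$ in $L^2\uu$
takes its values in $\SL_2(\C)$-translates of $F^{-1}L^2\uu$, so it is killed too.
Only $\Psi$ remains.
\end{proof}

Set $\n=\uu^\eis/W_{-2n-5}\uu^\eis$. By (\ref{eqn:h1}),
\begin{equation}
\label{eqn:splitting}
\n=\bigoplus_{k=1}^{n+1}\iota_k(S^{2k}H)\ \oplus\ L^2\n
\end{equation}
as an $\SL_2$-module. A bracket of $\ell$ elements taken from the images of
$\iota_{k_1},\dots,\iota_{k_\ell}$ has weight $-\sum(2k_i+2)$. It thus vanishes in
$\n$ unless
\begin{equation}
\label{eqn:bound}
k_1+\dots+k_\ell\le n+2-\ell .
\end{equation}
In particular, $\n$ is finite dimensional and nilpotent. The kernel of $\uu\to\n$
is an ideal of $\g$ defined over $\Q$. The corresponding quotient $\cG_n$ of $\cG$
is therefore an algebraic $\Q$-group. It is an extension of $\SL_2$ by
$\cN=\exp\n$.

\subsection{Complex conjugation}

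We use the theorem of Levi and Mostow \cite{mostow} in the following form: over
$\C$, any two splittings of an extension of a reductive group by a unipotent group
are conjugate by an element of the unipotent group.

\begin{proposition}
\label{prop:xi}
There is a smooth function $\xi:\h\to\n$ of moderate growth such that
$\xi(\gamma\tau)=\gamma\cdot\xi(\tau)$ for all $\gamma\in\G$ and
\begin{equation}
\label{eqn:xi}
\partial\xi-\tfrac12[\xi,\partial\xi]\equiv\Psi \mod L^3\n .
\end{equation}
\end{proposition}

\begin{proof}
Project $I$, $\rho$ and $s$ to $\cG_n$. By Lemma~\ref{lem:connection},
$dI=I\Psi$. So $I$ is holomorphic. It has moderate growth, as its coordinates are
finite linear combinations of iterated integrals of the forms
$G_{2k+2}(\tau)\tau^m d\tau$.

The complex conjugate of $s$ is another splitting of $\cG_n\to\SL_2$, and so equals
$usu^{-1}$ for some $u\in\cN(\C)$. Since $\rho(\gamma)$ is real, conjugating
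(\ref{eqn:monodromy}) shows that the antiholomorphic function $J=\bar Iu$ also
satisfies $J(\gamma\tau)=\rho(\gamma)J(\tau)s(\gamma)^{-1}$. Hence $g=J^{-1}I$
satisfies
$$
g(\gamma\tau)=s(\gamma)\,g(\tau)\,s(\gamma)^{-1}
\quad\text{and}\quad g^{-1}\partial g=\Psi.
$$
Take $\xi=\log g$. It is a polynomial in the coordinates of $I$ and $\bar I$, and
$g^{-1}\partial g\equiv\partial\xi-\frac12[\xi,\partial\xi]$ modulo $L^3\n$.
\end{proof}

\section{Relations in $\uu^\eis$}

\begin{theorem}[{Hain \cite[Thm.~19.4]{hain:modular}}]
For every cusp form $f$ of $\SL_2(\Z)$ of weight $2n+2$, the relation
(\ref{eqn:pollack}) is satisfied in $\Gr^W_\bullet\uu^\eis$. The pronilpotent Lie
algebra $\uu^\eis$ is not free.
\end{theorem}

\begin{proof}
Since $\Gr^W_{-2n-4}\uu^\eis$ is a subspace of $\n$, we have to show that the left
side $R_f$ of (\ref{eqn:relation}) vanishes in $\n$. If it does not, it is a
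highest weight vector of a copy of $S^{2n}H$ in $L^2\n$. By complete reducibility
it suffices to prove that $p(R_f)=0$ for every $\SL_2$-equivariant linear map
$p:L^2\n\to S^{2n}H$.

The module $S^{2k_1}H\otimes\dots\otimes S^{2k_\ell}H$ contains no copy of
$S^{2n}H$ when $\sum k_i<n$. When $\sum k_i=n$, its only equivariant maps to
$S^{2n}H$ are the multiples of the product of polynomials. In view of
(\ref{eqn:bound}), $p$ kills $L^3\n$, and there are constants $t_{jk}$ such that
$$
p[\iota_jP,\iota_kQ]=
\begin{cases}
t_{jk}\,PQ & j+k=n,\\
0 & \text{otherwise.}
\end{cases}
$$

Decompose the function of Proposition~\ref{prop:xi} according to
(\ref{eqn:splitting}) as $\xi=\sum_k\iota_k\xi_k+\chi$. Equation (\ref{eqn:xi})
gives
$$
\partial\xi_k=\psi_{2k+2}
\quad\text{and}\quad
\partial\,p(\chi)=\frac12\sum_{j+k=n}t_{jk}\,\xi_j\,\partial\xi_k .
$$
Now evaluate these polynomials at $z=\taubar$, an operation that commutes with
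products and with $\partial$. By (\ref{eqn:eval}), $\xi_k(\tau)|_\taubar$ lies in
$\cA_{2k}$ and $\Phi(\tau):=p(\chi(\tau))|_\taubar$ lies in $\cA_{2n}$. The first
equation, together with (\ref{eqn:dphi}) and Lemma~\ref{lem:stokes}(1), shows that
$\xi_k(\tau)|_\taubar=\phi_k(\tau)$. The second becomes
$$
\Phi'=\frac12\sum_{j+k=n}t_{jk}\,\phi_j\,\phi_k' .
$$
Lemma~\ref{lem:stokes}(2) and Proposition~\ref{prop:integral} then imply that
$\sum t_{jk}\,\overline{r_{2j}(\cT h)}=0$ for all cusp forms $h$ of weight $2n+2$.
By Lemma~\ref{lem:hecke} we may choose $h$ so that $\cT h$ is the cusp form
$\overline{f(-\taubar)}$. Then $\overline{r_{2j}(\cT h)}=-r_{2j}(f)$, and so
$$
p(R_f)=\sum_{j+k=n}t_{jk}\,r_{2j}(f)\,\bb^{2n}=0 .
$$
This proves the relations.

By Lemma~\ref{lem:connection} and (\ref{eqn:h1}), the surjection
$\LL(V^\eis)^\wedge\to\uu^\eis$ carries $W_\bullet$ onto $W_\bullet$ and induces an
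isomorphism on $H_1$. If $\uu^\eis$ were free, it would be an isomorphism, and
every $R_f$ would vanish in the free Lie algebra on $V^\eis$. But for the cusp form
$\Delta=q\prod_{m\ge1}(1-q^m)^{24}$, the coefficient of $[\e_4,\e_{10}]$ in
$R_\Delta$ is
$$
r_2(\Delta)-r_8(\Delta)=-i\int_0^\infty\Delta(iy)\,(y^2+y^8)\,dy,
$$
which is non-zero because $\Delta(iy)>0$.
\end{proof}

\begin{example}
For $\Delta$, the vector $(c_1,c_2,c_3,c_4)$ is proportional to $(1,-3,3,-1)$; see
\cite{kz}. The first relation is thus $14\,[\e_4,\e_{10}]=9\,[\e_6,\e_8]$. In terms
of $\epsilon_{2k+2}=(2k)!\,\e_{2k+2}$ it takes Pollack's form
$[\epsilon_4,\epsilon_{10}]=3\,[\epsilon_6,\epsilon_8]$.
\end{example}

\end{document}
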